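\documentclass[aps,pra,reprint,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\hl}[1]{\textbf{\emph{#1}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Cat}{\mathrm{Cat}}

\begin{document}

\title{Eigenoperator trees and optimal bounds for Schrieffer-Wolff perturbation theory to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At second order, the Schrieffer-Wolff effective Hamiltonian has a simple expression in terms of eigenoperators of the unperturbed Hamiltonian. How large the neglected orders can be is much less clear.
Here we write all orders as nested commutators of eigenoperators, indexed by rooted trees with explicit non-negative weights, and show that these weights obey an exact sum rule.
The sum rule yields a closed-form bound on each order, for any number of blocks of any width.
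It implies that the series converges term by term when the norms of the components of the perturbation add up to at most half the gap, and this constant cannot be improved.
For two blocks the bound is optimal at every order: no system has larger terms than a qubit, and no other scheme admits smaller bounds.
We illustrate the results with ladder, driven and open systems, and with a cavity coupled dispersively to an arbitrary bounded system.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Perturbation theory was used in quantum mechanics for two decades before its convergence was well understood. For energy levels and spectral projectors the answer is now classical: they are analytic as long as the perturbation is smaller than half the gap, and a two-level system shows that this is the limit~\cite{kato}.

In practice one often wants an effective Hamiltonian, which is what the Schrieffer-Wolff (SW) transformation provides~\cite{sw}. Landi~\cite{landi} showed that it becomes especially transparent when the perturbation is decomposed into eigenoperators, $[H_0,V_\omega]=-\omega V_\omega$. To second order,
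\begin{equation}\label{landi}
H'\simeq H_0+V_d-\tfrac12\sideset{}{'}\sum_{\omega,\omega'>0}
\big(\tfrac1\omega+\tfrac1{\omega'}\big)[V_\omega^{},V_{\omega'}^\dagger],
\end{equation}
where $V_d$ is the block diagonal part of $V$, the sum runs over the remaining eigenoperators, and the prime retains only block diagonal terms. This formula comes with no estimate of its error.

Higher orders can be generated recursively~\cite{bdl,pymablock}, and closed expressions are available for the equation that must be solved at each step~\cite{reascos,guo}. Normal form theory offers related tools. These include expansions in commutators of eigenoperators with universal coefficients~\cite{paul,cresson}, and sums over trees~\cite{bruned,treschev}.

The bounds available for these series are far from the two-level limit. Let $\Lambda$ be the gap. For two blocks, Bravyi, DiVincenzo and Loss~\cite[Lemma 3.4]{bdl} prove convergence when
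\begin{equation}\label{bdl}
\|V\|<\frac{\Lambda}{16\,(1+2W/\pi\Lambda)},
\end{equation}
where $W$ is the width of the block of interest. For many blocks, Szab\'o \emph{et al.}~\cite{szabo} require $\|V\|<(\sqrt2-1)\Lambda/2\pi\approx\Lambda/15$, and Guo~\cite{guo} requires the Hilbert-Schmidt norm of $V$ to be below approximately $0.107\Lambda$. We know of no optimal bound for the terms of a Hermitian effective Hamiltonian at arbitrary order.

Here we obtain such bounds. We apply the rotation of Ref.~\cite{landi} once for each order, and sum \emph{exactly} the sizes of all the commutators that this produces. The product of rotations is a standard construction~\cite{dragt}, and a tree formula for it is known in the setting of Hamiltonian partial differential equations~\cite{bruned}. Our contribution is the sum rule obeyed by the tree weights, together with its consequences. The idea was suggested by Lazard's elimination method and Witt's counting formula for free Lie algebras~\cite{reutenauer}, although the derivation uses neither.

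\subsection{Summary of the results}

We write $V=\sum_\gamma V_\gamma$, where the label $\gamma$ is either a transition frequency or a change of block index (Table~\ref{tab:labels}). Labels are \emph{slow} if we keep them and \emph{fast} if we eliminate them. Fast transitions cost an energy of at least $\Lambda$. We set
\begin{equation}\label{vq}
v=\sum_\gamma\|V_\gamma\|=v_d+v_o,\qquad q=\frac{2v}{\Lambda},
\end{equation}
where $v_d$ and $v_o$ collect the slow and the fast labels. Norms are operator norms.

The extension of Eq.~\eqref{landi} to all orders is (Sec.~\ref{sec:trees})
\begin{equation}\label{main}
H'=H_0+\sum_{T\ \mathrm{slow}}
\frac{(-1)^{|T|-1}\,w_T}{\prod_{x\neq\mathrm{root}}\omega_x}\;C_T .
\end{equation}
Here $C_T$ is a nested commutator of eigenoperators attached to a rooted tree $T$, the weight $w_T\in[0,1]$ is an explicit product, and every denominator satisfies $|\omega_x|\ge\Lambda$.

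Our main result is the sum rule for the $w_T$, Eq.~\eqref{sumrule}. It has three consequences, derived in Sec.~\ref{sec:sumrule}.

First, the term of order $n$ obeys
\begin{equation}\label{summary_n}
\|H'_n\|\le\frac{\Lambda}{2n}\,q^n .
\end{equation}
The sum over trees converges absolutely for $v\le\Lambda/2$, and stopping at order $n$ leaves an error of at most $v_oq^n$. The threshold $\Lambda/2$ is optimal.

Second, for any number of blocks the series is bounded, order by order, by the expansion of
\begin{equation}\label{summary_gm}
\cM=\frac\Lambda2\Big\{1-\exp\Big\langle\ln\Big(1-\frac2\Lambda\sum_m\|V_m\|e^{im\theta}\Big)\Big\rangle_\theta\Big\},
\end{equation}
where $V_m$ changes the block index by $m$ and $\langle\cdot\rangle_\theta$ is an average over $\theta$.

Third, for two blocks this becomes
\begin{equation}\label{summary_two}
\cM=\frac\Lambda2-\sqrt{\Big(\frac\Lambda2-v_d\Big)^2-v_o^2},
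\end{equation}
and \emph{every} Taylor coefficient of this bound is attained by a qubit. In the setting of Eq.~\eqref{bdl}, our series thus converges for $\|V\|\le\Lambda/4$, or for $\|V\|\le\Lambda/2$ if $V$ is off-diagonal, whatever the width $W$.

\begin{table*}[t]
\caption{The three ways of labeling the perturbation, and the bounds obtained for each. The general bounds in the first row hold in all cases.}
\label{tab:labels}
\begin{ruledtabular}
\begin{tabular}{lllll}
Setting & Label & Slow labels & $v$ & Bounds\\ \hline
Frequencies & $\omega$ & $|\omega|<\Lambda$ & $\sum_\omega\|V_\omega\|$ & Eqs.~\eqref{ordern}, \eqref{tail}\\
Many blocks & $m$ (integer, or mod $K$) & $m=0$ & $\sum_m\|V_m\|$ & Eq.~\eqref{geomean}\\
Two blocks & $d,o$ (mod 2) & $d$ & $\|V_d\|+\|V_o\|$ & Eq.~\eqref{catalan}, optimal at every order
\end{tabular}
\end{ruledtabular}
\end{table*}

\section{The iterated Schrieffer-Wolff transformation}\label{sec:SW}

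Let $H=H_0+V$ be self-adjoint, with $v<\infty$. We take $H_0$ to be bounded, and remove this restriction in Appendix~\ref{app:sylvester}.

\subsection{Slow and fast terms}

The labels belong to an abelian group, and we need only two properties.
\begin{enumerate}
\item The commutator of operators with labels $\gamma$ and $\gamma'$ has label $\gamma+\gamma'$. Taking the adjoint reverses the label, and preserves whether it is slow or fast.
\item There is a linear map $\cS$ which sends each $X$ with a fast label to an operator with the same label, such that $(\cS X)^\dagger=-\cS(X^\dagger)$ and
\begin{equation}\label{Sprop}
[H_0,\cS X]=X,\qquad \|\cS X\|\le\|X\|/\Lambda .
\end{equation}
\end{enumerate}
They hold in each of the following settings.

\hl{Frequencies:} the label of $V_\omega$ is $\omega$, it is fast when $|\omega|\ge\Lambda$, and $\cS V_\omega=-V_\omega/\omega$. No gap in the spectrum of $H_0$ is needed. Eliminating transitions above a cutoff is also the idea behind Refs.~\cite{glazek,baskakov}.

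\hl{Many blocks:} the spectrum of $H_0$ lies in bounded intervals at mutual distance at least $\Lambda$, with projectors $P_\mu$ numbered by increasing energy. We take
\begin{equation}
V_m=\sum_\mu P_{\mu-m}VP_\mu ,
\end{equation}
and only $m=0$ is slow. With $K$ blocks, the indices may also be counted modulo $K$.

\hl{Two blocks:} one block lies in a bounded interval, and the rest of the spectrum is at distance at least $\Lambda$ from that interval, on either side. The labels are $d$ (diagonal, slow) and $o$ (off-diagonal, fast), and they add like $0$ and $1$ modulo 2.

For the block settings, $\cS$ is constructed in Appendix~\ref{app:sylvester}. If $H_0$ is a finite matrix, each $V_\gamma$ can be split further into eigenoperators, on which $\cS$ again acts as $-1/\omega$. Since labels simply add, they decide automatically which commutators are block diagonal. This takes care of the prime in Eq.~\eqref{landi}.

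\subsection{One rotation for each order}

Suppose the Hamiltonian is $H_0+Y$ and we want to remove a fast part $X$ of $Y$. Take $S=\cS X$ and write $s=[S,\cdot\,]$. Since $sH_0=-X$, expanding $e^s$ gives the exact identity
\begin{equation}\label{step}
e^S(H_0+Y)e^{-S}=H_0+\sum_{p\ge0}\frac{s^p}{p!}\Big(Y-\frac{X}{p+1}\Big).
\end{equation}
A term of $X$ therefore reappears inside $p$ commutators with coefficient $\frac1{p!}\frac{p}{p+1}$. Any other term of $Y$ does so with coefficient $\frac1{p!}$. All these coefficients are non-negative, which is what will make the bounds sharp.

We start from $Y^{(1)}=V$. At step $j$ we let $X_j$ be the fast part of the terms of order $j$ in $Y^{(j)}$, set $S_j=\cS X_j$, and call the result $H_0+Y^{(j+1)}$. By induction, $X_j$ is Hermitian and $S_j$ is anti-Hermitian. After step $j$ all terms up to order $j$ are slow, and they do not change again. This defines the series
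\begin{equation}\label{U}
U=\cdots e^{S_3}e^{S_2}e^{S_1},\qquad H'=H_0+\sum_{n\ge1}H_n' .
\end{equation}
The conventional SW transformation uses a single exponential instead. The two agree through second order. Beyond it they may differ by a rotation inside the blocks, which does not affect the spectrum.

\section{Trees of eigenoperators}\label{sec:trees}

A \emph{tree} $T$ consists of a root, which carries a label $\gamma$, and a possibly empty list of trees $T_1,\dots,T_k$, called its branches. Its size $|T|$ is its number of vertices. Its total label $\gamma_T$ is the sum of the labels of all its vertices, and we call $T$ slow or fast accordingly. We impose two rules at every vertex:
\begin{itemize}
\item all branches are fast;
\item branches are listed by size, $|T_1|\le\dots\le|T_k|$.
\end{itemize}
Lists that differ in the order of branches of equal size count as different. The operator of a tree is
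\begin{equation}\label{AT}
A_T=[\cS A_{T_k},[\,\cdots[\cS A_{T_1},V_\gamma]\cdots]] .
\end{equation}

To define the weight, let $p_j$ be the number of branches of size $j$ at the root. Let the \emph{stem} $T^{<j}$ be the root together with its branches of size less than $j$. Put
\begin{equation}\label{eta}
\eta_j=\begin{cases}
\dfrac{p_j}{p_j+1}&\text{if $T^{<j}$ is fast and has size $j$},\\[0.25cm]
1&\text{otherwise}.
\end{cases}
\end{equation}
Then
\begin{equation}\label{weight}
w_T=\prod_{i=1}^k w_{T_i}\prod_{j<|T|}\frac{\eta_j}{p_j!}.
\end{equation}
Unfolded, this is a product of one explicit factor for each vertex. With these definitions,
\begin{equation}\label{treeformula}
H_n'=\sum_{\substack{|T|=n\\ T\ \mathrm{slow}}}w_TA_T,\qquad
S_n=\sum_{\substack{|T|=n\\ T\ \mathrm{fast}}}w_T\,\cS A_T .
\end{equation}

Suppose now that every vertex carries an eigenoperator, and let $\omega_x$ be the sum of the frequencies of a vertex $x$ and all its descendants. Each $\cS$ in Eq.~\eqref{AT} is then a factor $-1/\omega_x$. Calling $C_T$ the commutator that remains gives Eq.~\eqref{main}. Each branch is a virtual excursion, and its denominator is the energy that it borrows.

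\subsection{Derivation}\label{sec:derivation}

Let $\cT_j$ be the set of trees whose branches at the root all have size less than $j$. We show by induction that
\begin{equation}\label{Yj}
Y^{(j)}=\sum_{T\in\cT_j}w_T^{(j)}A_T,\qquad
w_T^{(j)}=\prod_i w_{T_i}\prod_{l<j}\frac{\eta_l}{p_l!}.
\end{equation}
For $j=1$ the trees are single vertices, and the sum is $V$.

Assume Eq.~\eqref{Yj} for some $j$. Every tree of size $j$ lies in $\cT_j$ and has $w^{(j)}_T=w_T$. Hence $S_j$ is given by Eq.~\eqref{treeformula}. Now insert it in Eq.~\eqref{step}. Expanding $s^p$ attaches an ordered list of $p$ fast trees of size $j$, each with its weight, to the root of a tree $T\in\cT_j$. The result is a tree in $\cT_{j+1}$ with stem $T$ and $p_j=p$, and every tree in $\cT_{j+1}$ arises exactly once in this way.

The coefficient is $\frac1{p!}\frac p{p+1}$ if $T$ is a term of $X_j$, that is, if $T$ is fast and has size $j$. Otherwise it is $\frac1{p!}$. In both cases it equals $\eta_j/p_j!$, which proves Eq.~\eqref{Yj} for $j+1$.

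Finally, if $|T|<j$ then $w_T^{(j)}=w_T\,\eta_{|T|}$. This equals $w_T$ for slow trees and vanishes for fast ones, so Eq.~\eqref{treeformula} follows. We will see in Sec.~\ref{sec:convergence} that the sum in Eq.~\eqref{Yj} is absolutely convergent for every $j$.

\subsection{The first four orders}

Let $R_n=\sum_{|T|=n}w_TA_T$, so that $H_n'$ and $X_n$ are its slow and fast parts $R_{n,d}$ and $R_{n,o}$. With $s_j=[S_j,\cdot\,]$ and $R_1=V$, the trees give
\begin{equation}\label{loworders}
\begin{aligned}
R_2&=s_1\big(V_d+\tfrac12V_o\big),\\
R_3&=s_1^2\big(\tfrac12V_d+\tfrac13V_o\big)+s_2V_d,\\
R_4&=s_1^3\big(\tfrac16V_d+\tfrac18V_o\big)
+s_2\big(R_{2,d}+\tfrac12R_{2,o}\big)+s_3V_d .
\end{aligned}
\end{equation}
In the block settings $s_1V_d$ is fast. The slow trees of size two then have root $V_{\omega'}^\dagger$ and branch $V_\omega$, or the reverse, and each has weight $\frac12$. Their sum is the last term of Eq.~\eqref{landi}.

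\section{The sum rule}\label{sec:sumrule}

Every branch in Eq.~\eqref{AT} costs one commutator and one $\cS$. Using $\|[A,B]\|\le2\|A\|\|B\|$ and Eq.~\eqref{Sprop}, we get
\begin{equation}\label{mass}
w_T\|A_T\|\le\frac\Lambda2\,m_T,\qquad
m_T=w_T\prod_{x\in T}\frac{2\|V_{\gamma_x}\|}{\Lambda},
\end{equation}
where $\gamma_x$ is the label of the vertex $x$. This is the only estimate that we make on individual terms. The numbers $m_T$ can be added up exactly.

We keep track of the order with a variable $z$, and of the label with commuting symbols $\xi^\gamma$ that obey $\xi^\gamma\xi^{\gamma'}=\xi^{\gamma+\gamma'}$. Define the formal series
\begin{equation}
D=\sum_{T\ \mathrm{slow}}m_T\,z^{|T|}\xi^{\gamma_T},\qquad
F=\sum_{T\ \mathrm{fast}}m_T\,z^{|T|}\xi^{\gamma_T},
\end{equation}
and denote their coefficients of $z^n$ by $D_n$ and $F_n$. Also let
\begin{equation}
Q=\frac2\Lambda\sum_\gamma\|V_\gamma\|\,\xi^\gamma .
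\end{equation}
Each coefficient is an absolutely convergent sum, since $v<\infty$ and there are finitely many tree shapes of each size.

Let $M_j$ be the corresponding sum over all trees of $\cT_j$, with $w_T^{(j)}$ in place of $w_T$. Then $M_1=zQ$, and $M_j$ agrees with $D$ below order $z^j$. In Sec.~\ref{sec:derivation}, attaching one branch of size $j$ now amounts to multiplying by $f=F_jz^j$. The terms of $X_j$ also add up to $f$. Therefore
\begin{equation}
M_{j+1}=\sum_{p\ge0}\frac{f^p}{p!}\Big(M_j-\frac{f}{p+1}\Big)=e^fM_j-(e^f-1).
\end{equation}
In other words, each rotation multiplies $1-M_j$ by $e^f$, and so
\begin{equation}\label{Mj}
1-M_j=(1-zQ)\exp\Big(\sum_{l<j}F_lz^l\Big).
\end{equation}
Letting $j\to\infty$ order by order, we arrive at
\begin{equation}\label{sumrule}
\boxed{\,1-D=e^{F}\,(1-zQ)\,}
\end{equation}
This identity is the central result of the paper. All the bounds below are obtained from it and from Eq.~\eqref{Mj}.

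\subsection{Convergence and error bounds}\label{sec:convergence}

In this subsection we set every $\xi^\gamma=1$, so that $Q=q$. By Eqs.~\eqref{treeformula} and~\eqref{mass}, $\|H_n'\|\le\Lambda D_n/2$ and $\|S_n\|\le F_n/2$. The logarithm of the sum rule reads
\begin{equation}\label{logrule}
F+D+\tfrac12D^2+\tfrac13D^3+\dots=\sum_{n\ge1}\frac{q^nz^n}{n}.
\end{equation}
All coefficients on the left are non-negative. Hence $F_n+D_n\le q^n/n$, or
\begin{equation}\label{ordern}
\|H_n'\|+\Lambda\|S_n\|\le\frac{\Lambda}{2n}\,q^n .
\end{equation}

Next, Eq.~\eqref{Mj} shows that $M_j(z)$ is an entire function. The sums~\eqref{Yj} therefore converge absolutely, and each rotation is an identity between operators. The same equation shows that $M_j(1/q)=1$. Since $M_j$ has non-negative coefficients, and agrees with $D$ below order $j$, it follows that
\begin{equation}\label{Dsum}
\sum_{n\ge1}D_nq^{-n}\le1 .
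\end{equation}
For $q\le1$ this gives $\sum_nD_n\le q$. So the tree series converges absolutely, and $\|H'-H_0\|\le v$.

For the tail we use $D_1=2v_d/\Lambda$ in Eq.~\eqref{Dsum}, which gives $\sum_{k>n}D_k\le q^{n+1}(1-D_1/q)$ for $n\ge1$. That is,
\begin{equation}\label{tail}
\Big\|H'-H_0-\sum_{k\le n}H_k'\Big\|\le v_o\,q^n .
\end{equation}

It remains to check that $H'$ is equivalent to $H$. Let $q<1$. By Eq.~\eqref{ordern} the product~\eqref{U} converges in norm to a unitary, with
\begin{equation}\label{Ubound}
\|U-1\|\le\sum_n\|S_n\|\le\frac12\ln\frac1{1-q}.
\end{equation}
Because $M_j(1/q)=1$, the terms of $Y^{(j)}$ of order $j$ and above have total norm at most $\Lambda q^j/2$. Thus $Y^{(j)}\to H'-H_0$, and
\begin{equation}
UHU^\dagger=H'\qquad(v<\Lambda/2).
\end{equation}

The spectrum of the Hamiltonian truncated at order $n$ is therefore within $v_oq^n$ of the exact one. In the rotated frame, its propagator is correct to within $|t|v_oq^n$. In particular, the error of Eq.~\eqref{landi} is at most $4v_ov^2/\Lambda^2$.

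\subsection{Any number of blocks}

When the only slow label is $m=0$, the sum rule can be solved for $D$. Put $\xi^m=e^{im\theta}$ in
\begin{equation}
\ln(1-D)=F+\ln(1-zQ).
\end{equation}
The left side does not depend on $\theta$, while $F$ contains only nonzero harmonics. We average over $\theta\in[0,2\pi)$, or over $\theta=2\pi k/K$ if labels are counted modulo $K$. This removes $F$ and leaves
\begin{equation}\label{geomean}
D=1-\exp\big\langle\ln(1-zQ)\big\rangle_\theta .
\end{equation}
The function $\cM$ of Eq.~\eqref{summary_gm} is $\Lambda D/2$ at $z=1$. Expressions of this form are familiar from Spitzer's identity for random walks~\cite{spitzer}.

Equation~\eqref{geomean} is an identity between power series in the numbers $\|V_m\|$. The part of $H'$ that contains given powers of the $V_m$ is thus bounded by the corresponding monomial of $\cM$.

For example, suppose $V$ connects only neighboring blocks, with $\|V_0\|=v_0$ and $\|V_{\pm1}\|=v_1$. The average of $\ln(a-2b\cos\theta)$ is $\ln[(a+\sqrt{a^2-4b^2})/2]$, so that
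\begin{equation}\label{tridiagonal}
\cM=v_0+\tfrac14\Big[\Lambda-2v_0-\sqrt{(\Lambda-2v_0)^2-16v_1^2}\,\Big].
\end{equation}

\subsection{Two blocks: the qubit is the worst case}\label{sec:two}

For two blocks the average runs over $\theta=0,\pi$, and Eq.~\eqref{geomean} becomes Eq.~\eqref{summary_two}. Expanding the square root,
\begin{equation}\label{Mtwo}
\cM=v_d+\sum_{l\ge1}\Cat_{l-1}\frac{v_o^{2l}}{(\Lambda-2v_d)^{2l-1}},
\end{equation}
where $\Cat_n=\binom{2n}{n}/(n+1)$ are the Catalan numbers. Let $H'_{k,2l}$ be the part of $H'$ with $k$ factors of $V_d$ and $2l\ge2$ factors of $V_o$. Apart from $H_0+V_d$, these are the only terms. Then
\begin{equation}\label{catalan}
\|H'_{k,2l}\|\le\Cat_{l-1}\binom{k+2l-2}{k}\frac{(2v_d)^k\,v_o^{2l}}{\Lambda^{k+2l-1}} .
\end{equation}
Neither the dimensions nor the widths of the blocks appear.

To see that this cannot be improved, consider
\begin{equation}\label{qubit}
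H_0=\tfrac\Lambda2\sigma_z,\qquad V=a\sigma_z+b\sigma_x ,
\end{equation}
for which $v_d=|a|$ and $v_o=|b|$. Any diagonal power series that starts at $H_0$ and has the eigenvalues of $H$ must equal
\begin{equation}\label{qubit_exact}
H'=\sigma_z\sqrt{(\Lambda/2+a)^2+b^2}.
\end{equation}
Up to signs, its Taylor coefficients are those of Eq.~\eqref{Mtwo}. So Eq.~\eqref{catalan} is an equality for the qubit, for all $k$ and $l$ at once. Moreover, Eq.~\eqref{qubit_exact} does not depend on how $H$ was diagonalized. No version of the SW method can therefore satisfy a smaller bound, at any order.

The same example shows that the threshold is optimal. If $v_o>0$ and $v_d+v_o>\Lambda/2$, the norms of its terms have an infinite sum, whatever the ratio $v_d/v_o$. With frequency labels or integer block labels, the qubit has $v=|a|+2|b|$. For $b\ne0$, its series in the overall coupling strength diverges once $a^2+b^2>\Lambda^2/4$, because of the branch points of Eq.~\eqref{qubit_exact}. Taking $b$ small gives a divergent example for every $v>\Lambda/2$.

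For $v\le\Lambda/2$, the error of the second-order formula~\eqref{landi} is now at most
\begin{equation}\label{seconderror}
\cM-v_d-\frac{v_o^2}{\Lambda}
=\frac{2v_dv_o^2}{\Lambda^2}+\frac{4v_d^2v_o^2+v_o^4}{\Lambda^3}+\cdots,
\end{equation}
with every coefficient optimal. Dividing the sum rule at $\theta=0$ by that at $\theta=\pi$ also determines $F$. For $v<\Lambda/2$ this gives
\begin{equation}
\|U-1\|\le\frac12\,\mathrm{artanh}\frac{2v_o}{\Lambda-2v_d}.
\end{equation}

The square root in Eq.~\eqref{summary_two} has a known counterpart in the Riccati equation for an invariant subspace~\cite{stewart}. There it controls a non-Hermitian effective Hamiltonian, which is not a sum of commutators. Equation~\eqref{catalan} shows that Hermiticity and the commutator structure can both be had at no cost.

\section{Examples}

\subsection{Counting trees for a qubit}

As a check, take $a=0$ in Eq.~\eqref{qubit}. All vertices carry the label $o$, so a tree is fast when its size is odd.

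At fourth order the only tree with nonzero weight is a root with three leaves, and $w_T=\frac1{3!}\cdot\frac34=\frac18$. At sixth order there are two. A root with five leaves has weight $\frac1{5!}\cdot\frac56=\frac1{144}$. A root with two leaves and one branch of size three has weight $\frac13\cdot\frac13\cdot\frac12=\frac1{18}$. The factors are the weight of the branch, $\eta_1/2!$, and $\eta_3$.

Multiplying by $2^{n-1}$ gives $\frac88=1$ and $32(\frac1{144}+\frac1{18})=2$. These are $\Cat_1$ and $\Cat_2$, as required.

\subsection{Equally spaced ladders}

Let $V=V_0+V_++V_-$, with $[H_0,V_0]=0$ and $[H_0,V_\pm]=\pm\omega V_\pm$. This is the structure of the $t/U$ expansion of the Hubbard model~\cite{macdonald,landi}. We have $S_1=(V_+-V_-)/\omega$, and Eq.~\eqref{loworders} gives
\begin{equation}
\begin{aligned}
H_2'&=\tfrac1\omega[V_+,V_-],\\
H_3'&=-\tfrac1{2\omega^2}\big([V_+,[V_-,V_0]]+[V_-,[V_+,V_0]]\big),\\
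H_4'&=-\tfrac1{2\omega^3}[V_+,[V_-,[V_+,V_-]]]\\
&\quad-\tfrac1{\omega^3}[[V_+,V_0],[V_-,V_0]].
\end{aligned}
\end{equation}
All orders are bounded by Eq.~\eqref{tridiagonal} with $\Lambda=\omega$. The series converges for $\|V_0\|+2\|V_+\|\le\omega/2$.

\subsection{Driven and open systems}

For a driven system $V(t)=\sum_\omega V_\omega e^{-i\omega t}$ we take $H_0=-i\partial_t$. The harmonics are then eigenoperators. If $\sum_\omega\|V_\omega\|<\Lambda/2$, the series converges to an equivalent drive that contains only frequencies below $\Lambda$. No arithmetic condition on the frequencies is needed, since small denominators never occur. For a periodic drive of frequency $\Lambda$ the result is static.

The algebra and the bounds on the terms use only a submultiplicative norm. Hermiticity served only to make $U$ unitary. They therefore apply to a finite-dimensional Liouvillian $\mathcal L_0+\mathcal V$ with $\mathcal L_0$ diagonalizable, where the frequencies are complex. For $v<\Lambda/2$ we obtain a generator that is similar to the original one and contains only terms with $|\omega|<\Lambda$. We make no claim about its complete positivity.

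\section{Dispersive interactions}\label{sec:dispersive}

Consider a cavity coupled to an arbitrary system $B$,
\begin{equation}
H=\omega_ra^\dagger a+H_B+a^\dagger B+B^\dagger a .
\end{equation}
We assume that the operator $B$ is bounded, and that the spectrum of $H_B$ lies in an interval of width $W<\omega_r$. The blocks are the Fock levels $n$, with projectors $P_n$, and $\Lambda=\omega_r-W$. In terms of the eigenoperators of $H_B$~\cite{landi},
\begin{equation}
S_1=a^\dagger B_r-B_r^\dagger a,\qquad
B_r=\sum_{\omega_B}\frac{B_{\omega_B}}{\omega_r-\omega_B}.
\end{equation}
Only even orders contribute to $H'$. The first term beyond Ref.~\cite{landi} is the photon-number-conserving part of $\frac18s_1^3V+\frac12s_2R_{2,o}$.

The perturbation is unbounded, but this is harmless at a fixed order. A product of $2l$ ladder operators that starts and ends at level $n$ never goes above level $n+l$. We may therefore cut off the Fock space there, and use Eq.~\eqref{tridiagonal} with $v_0=0$ and $v_1=\sqrt{n+l}\,\|B\|$. This gives
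\begin{equation}
\|H'_{2l}P_n\|\le\frac\Lambda2\,\Cat_{l-1}\bigg(\frac{4(n+l)\|B\|^2}{\Lambda^2}\bigg)^{l},
\end{equation}
independently of the dimension of system $B$.

We can also control the dynamics of the full model. Cut off the Fock space at a level $N$ such that $q=4\sqrt N\|B\|/\Lambda<1$, and let $U$ and $H'$ be the resulting convergent series. Let $\psi$ be a normalized state with at most $N-L$ photons, $L\ge1$. In Appendix~\ref{app:cavity} we show that
\begin{multline}\label{cavity}
\|e^{-iHt}\psi-U^\dagger e^{-iH't}U\psi\|\\
\le e\,(L+1)\sqrt{N+1}\,\|B\|\,|t|\,q^L ,
\end{multline}
where $H$ is \emph{not} truncated. Choosing $N=\lfloor\Lambda^2/(16e\|B\|^2)\rfloor$ makes $q\le e^{-1/2}$. For states with few photons, the dispersive description then holds for times that are exponentially long in $\Lambda^2/\|B\|^2$.

\section{Discussion and conclusions}

The second-order eigenoperator formula is the beginning of a series whose terms can be both listed and bounded explicitly. The reason is the sign structure of Eq.~\eqref{step}. Removing a fast term creates new ones with positive weights, and below $v=\Lambda/2$ their total size is no greater than that of the term removed. The sum rule expresses this balance exactly, and for two blocks it shows that a qubit is the worst case at every order.

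It is worth being precise about the scope. Our bounds concern the product~\eqref{U}, whereas Refs.~\cite{bdl,szabo,guo} treat other choices of the rotation inside the blocks. We do not know whether the conventional single-exponential series also obeys Eq.~\eqref{catalan}. For more than two blocks the threshold is optimal, but we do not claim that the individual coefficients of Eq.~\eqref{summary_gm} are attained.

The quantity $v$ can also exceed $\|V\|$. For $K$ blocks $v\le K\|V\|$, and for nearest-neighbor couplings $v\le3\|V\|$. Our condition thus improves on that of Ref.~\cite{szabo} for up to seven blocks lying in disjoint intervals, and for nearest-neighbor ladders of any length, but not for every perturbation. Nor does it enlarge the classical domain of analyticity of the spectral projectors~\cite{kato}. What it adds is optimal control of the commutator series itself. Finally, $v$ grows with the volume in a lattice model, so that bounds uniform in system size would require norms adapted to locality.

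\appendix

\section{The map $\cS$ and unbounded Hamiltonians}\label{app:sylvester}

We recall the standard solution of the Sylvester equation~\cite{bhatia}. Take two different blocks, with projectors $P$ and $P'$, and let $A$ and $A'$ be the restrictions of $H_0$ to them. In both block settings, one of the two lies in an interval and the other is at distance at least $\Lambda$ from it. After shifting the zero of energy we may thus assume that $\|A\|\le\rho$ and $\|A'^{-1}\|\le1/(\rho+\Lambda)$.

For $X=PXP'$ define
\begin{equation}
\cS X=-\sum_{k\ge0}A^kX(A')^{-k-1}.
\end{equation}
The sum telescopes in the commutator, so that $[H_0,\cS X]=X$. Its norm is at most
\begin{equation}
\|X\|\sum_{k\ge0}\frac{\rho^k}{(\rho+\Lambda)^{k+1}}=\frac{\|X\|}{\Lambda}.
\end{equation}
The solution within this corner is unique, since $AZ=ZA'$ implies $Z=A^kZ(A')^{-k}\to0$. On the opposite corner we set $\cS X=-[\cS(X^\dagger)]^\dagger$.

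An operator with a definite label has at most one nonzero block in each row and each column. Its norm is therefore the supremum of the norms of these blocks, and Eq.~\eqref{Sprop} follows.

If $H_0$ is unbounded, $[H_0,S]=X$ means that $S$ preserves the domain of $H_0$ and that the identity holds there. Since $H_0$ is closed, this relation survives limits in which $S$ and $X$ both converge in norm. It thus extends to our sums over trees, and to the power series of $e^{\pm S}$, giving
\begin{equation}
e^SH_0e^{-S}=H_0-\int_0^1e^{\tau S}Xe^{-\tau S}\,d\tau .
\end{equation}
This is all that Eq.~\eqref{step} requires. With $U_j=e^{S_j}\cdots e^{S_1}$ we then have
\begin{equation}
U_j(H-i)^{-1}U_j^\dagger=(H_0+Y^{(j+1)}-i)^{-1}.
\end{equation}
Both sides converge in norm for $q<1$, so $UHU^\dagger=H'$ as before.

\section{Dynamics of the dispersive model}\label{app:cavity}

Let $H_N$ be the restriction of $H$ to at most $N$ photons, so that $e^{-iH_Nt}=U^\dagger e^{-iH't}U$. On this subspace, $H-H_N$ only takes level $N$ to level $N+1$, with norm at most $\sqrt{N+1}\,\|B\|$. By Duhamel's formula, the left side of Eq.~\eqref{cavity} is at most
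\begin{equation}\label{duhamel}
\sqrt{N+1}\,\|B\|\,|t|\;\sup_{t'}\|P_NU^\dagger e^{-iH't'}U\psi\| .
\end{equation}

Expand $U$ and $U^\dagger$ in orders of the perturbation. A term of order $k$ changes the photon number by at most $k$, while $e^{-iH't'}$ is unitary and conserves it. Only terms of combined order $L$ or more can therefore reach level $N$.

The norms of the terms are bounded by the coefficients of $\exp(2\sum_j\|S_j\|z^j)$. By Eq.~\eqref{ordern}, this function is at most $1/(1-qz)$ for $0\le z<1/q$. The supremum in Eq.~\eqref{duhamel} is thus at most $z^{-L}/(1-qz)$ for any $1\le z<1/q$.

If $q\le L/(L+1)$, we choose $z=L/[(L+1)q]$ and obtain the bound $e(L+1)q^L$. Otherwise this number exceeds $1$, and the same bound holds trivially. This proves Eq.~\eqref{cavity}.

\end{document}
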